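\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\m}{\mathfrak m}
\newcommand{\sk}{\mathsf k}
\newcommand{\G}{\mathcal G}
\newcommand{\lm}{\lambda}
\newcommand{\inc}{\subseteq}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title{An Elementary Proof of Three-Standardness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof, the same in all characteristics, that the maximal ideal of a Cohen-Macaulay local ring is three-standard when the associated graded ring is geometrically reduced. This contains the theorem of Ananthnarayan and Huneke for every perfect residue field, in particular in characteristic zero, and removes their connectedness and irreducibility hypotheses. As an application we recover their formula for the length of $\m^4/J\m^3$. An example shows that, for imperfect residue fields, their theorem and their formula are false as stated.
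\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(R,\m,\sk)$ is a Cohen-Macaulay local ring of dimension $d\geq 1$ whose residue field is infinite, and $\G=\gr_\m(R)$. If $J$ is a minimal reduction of $\m$, the criterion of P. Valabrega and G. Valla \cite{VV} says that $\G$ is Cohen-Macaulay exactly when $J\cap\m^n=J\m^{n-1}$ for every $n$. In \cite{R}, M. E. Rossi considers what happens when only the first few of these equalities hold.

\begin{definition}
The ideal $\m$ is \emph{$n$-standard} if $J\cap\m^i=J\m^{i-1}$ for $1\leq i\leq n$ and every minimal reduction $J$ of $\m$.
\end{definition}

The maximal ideal is always two-standard, but it need not be three-standard \cite[Example 3.7]{AH}. In \cite[Theorem 1.7]{AH}, H. Ananthnarayan and C. Huneke state that $\m$ is three-standard under either of the following hypotheses, where $\bar\sk$ is an algebraic closure of $\sk$:

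\smallskip
\noindent a) $\sk$ has positive characteristic, and $\G$ is reduced and connected in codimension one;

\noindent b) $\sk$ has characteristic zero, and $\G\otimes_\sk\bar\sk$ is a domain.
\smallskip

\noindent
They translate the problem into the vanishing of a Koszul homology module and reduce it to the quotients of $\G$ by its minimal primes. For these they use the theorem of M. Hochster and Huneke \cite{HH} that the graded absolute integral closure is a big Cohen-Macaulay algebra. Case (b) is then treated by reduction to prime characteristic. We prove the following by a direct argument.

\begin{theorem}\label{main}
If $\G\otimes_\sk\bar\sk$ has no nonzero nilpotent element of degree one, then $\m$ is three-standard. In particular, $\m$ is three-standard whenever $\sk$ is perfect and $\G$ is reduced.
\end{theorem}

The second sentence follows from the first because a reduced algebra over a perfect field stays reduced under field extension. The ring $R$ need not contain a field.

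Write $\lm$ for length, $\mu$ for minimal number of generators and $e_0(R)$ for the multiplicity. T. Puthenpurakal showed in \cite{P} that $\lm(\m^3/J\m^2)$ does not depend on $J$. We recover the analogous formula of \cite[Theorem 1.8]{AH}.

\begin{corollary}\label{length}
Under the hypothesis of Theorem \ref{main}, every minimal reduction $J$ of $\m$ satisfies
\[
\lm(\m^4/J\m^3)=e_0(R)-\mu(\m^3)+(d-1)\mu(\m^2)-\binom{d-1}{2}\mu(\m)+\binom{d-1}{3}.\tag{$\sharp$}
\]
In particular, this length is the same for all $J$.
\end{corollary}

These results cover all of case (b). They cover case (a) when $\sk$ is perfect, and more generally when $\G$ is geometrically reduced. \emph{We do not prove case (a) for arbitrary imperfect fields, because it is false there.} In Section \ref{imperfect} we give counterexamples to both Theorem 1.7 and Theorem 1.8 of \cite{AH}, in every prime characteristic and with $\G$ a domain. (All references to \cite{AH} are to the arXiv version.)

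The proof of Theorem \ref{main} is in Section \ref{standard}, and the idea is as follows. An element of $J\cap\m^3$ gives a quadric containing the tangent cone. Any two points of the cone lie on the tangent cone of a two-dimensional Cohen-Macaulay section of $R$, and there one sees that they are orthogonal for the quadric. Since the cone spans the tangent space, the polar form of the quadric is zero. The tools are a residue field extension, the Artin-Rees lemma, lifting of idempotents modulo a nilpotent ideal, the Nullstellensatz, and the constancy of regular functions on a projective variety. Section \ref{prelim} fixes notation. Section \ref{invariance} concerns the length formula and is not used in the proof of Theorem \ref{main}.

One ingredient, Lemma \ref{conn}, is a known special case of Zariski's connectedness theorem \cite[Corollary III.11.3]{Ha}; we include a direct proof. More generally, A. De Stefani, Rossi and M. Varbaro show in \cite{DRV} that $\G$ is always connected in codimension one when $R$ is Cohen-Macaulay, so it was known that this part of hypothesis (a) is redundant. We do not use their result.

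\section{Preliminaries}\label{prelim}

\begin{setup}\label{S}
Let $J=(x_1,\ldots,x_d)$ be a minimal reduction of $\m$. Fix $c\geq0$ with $\m^n\inc J^{n-c}$ for all $n$, where a nonpositive power of an ideal means $R$. For $s\in\m$, let $s'$ be its class in $\G_1=\m/\m^2$.
\end{setup}

We collect the standard facts about $J$ that we need.

\begin{remark}\label{basic}\hfill

\noindent
1) The elements $x_1',\ldots,x_d'$ are a homogeneous system of parameters of $\G$, so they are algebraically independent over $\sk$. Hence, if a form of degree $n$ in $x_1,\ldots,x_d$ with coefficients in $R$ has its value in $\m^{n+1}$, then its coefficients lie in $\m$. In particular $J^n\cap\m^{n+1}=J^n\m$.

\smallskip\noindent
2) The sequence $x_1,\ldots,x_d$ is regular, so every relation on it has coefficients in $J$. Hence $\sum r_ix_i\in J\m^2$ implies $r_i\in J+\m^2$ for all $i$.

\smallskip\noindent
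3) If an ideal $M$ is generated by monomials of degree $N$ in $x_1,\ldots,x_d$, then $M\cap J^{N+i}=MJ^i$ for all $i$. This is trivial for $i\leq0$. If it holds for some $i\geq 0$, then an element of $M\cap J^{N+i+1}$ is a combination of distinct monomials of degree $N+i$ lying in $MJ^i$. Since $\gr_J(R)$ is a polynomial ring over $R/J$ on the classes of the $x$'s \cite[Theorem 16.2]{Ma}, the coefficients lie in $J$.
\end{remark}

\section{A Length Attached to a Minimal Reduction}\label{invariance}

Let $(K_\bullet,\partial)$ be the Koszul complex of $x_1,\ldots,x_d$ over $R$. It induces the following complex, a variant of one used by S. Huckaba and T. Marley in \cite{HM}:
\[
0\to K_3/\m K_3\to K_2/\m^2K_2\to K_1/\m^3K_1\to J/J\m^3\to0.\tag{$*$}
\]
Let $H_J$ be its homology at $K_2/\m^2K_2$.

\begin{proposition}\label{defect}
In Setup \ref{S}, the left side of $(\sharp)$ minus the right side equals $\lm(H_J)$. If $J\cap\m^3=J\m^2$, then $H_J=0$.
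\end{proposition}

\begin{proof}
The Koszul complex of the variables of the polynomial ring $S=\sk[x_1',\ldots,x_d']\inc\G$ gives, in degree three, an exact sequence
\[
\textstyle 0\to\bigwedge^3\sk^d\to S_1\otimes\bigwedge^2\sk^d\to S_2\otimes\sk^d.\tag{$**$}
\]
Thus $(*)$ is exact at $K_3/\m K_3$. It is exact at its last two terms, as one sees by tensoring $K_2\to K_1\to J\to0$ with $R/\m^3$. Therefore
\[
\lm(J/J\m^3)=d\,\lm(R/\m^3)-\binom d2\lm(R/\m^2)+\binom d3+\lm(H_J).
\]
Substitute this in $\lm(\m^4/J\m^3)=\lm(R/J)+\lm(J/J\m^3)-\lm(R/\m^4)$. Since $\lm(R/J)=e_0(R)$ and $\lm(R/\m^n)=\sum_{0\leq i<n}\mu(\m^i)$, Pascal's identity gives the first assertion.

Now suppose $J\cap\m^3=J\m^2$, and let $v\in K_2$ satisfy $\partial v\in\m^3K_1$. View $v$ as an alternating matrix $(v_{ij})$. The coordinates $\sum_iv_{ij}x_i$ of $\partial v$ lie in $J\m^2$, so $v_{ij}\in J+\m^2$ by Remark \ref{basic}(2). The class of $v$ is therefore a cycle in the middle term of $(**)$, and hence a boundary.
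\end{proof}

\section{Three-Standardness: a Proof in All Characteristics}\label{standard}

We begin with two lemmas, which need no hypothesis on $\G$. The first says that, as far as points are concerned, forming the tangent cone commutes with cutting down to dimension two.

\begin{lemma}\label{cut}
In Setup \ref{S}, let $d\geq2$ and $I=(x_3,\ldots,x_d)$. Then the kernel of $\G\to\gr_\m(R/I)$ lies in the radical of $(x_3',\ldots,x_d')$.
\end{lemma}

\begin{proof}
An element of degree $n$ in the kernel is the class of some $f\in I\cap\m^n$. By Remark \ref{basic}(3), for every $N$,
\[
f^N\in I^N\cap J^{nN-c}=I^NJ^{nN-c-N}.
\]
Let $T=R[\m t,t^{-1}]$ and $\mathfrak a=(x_3t,\ldots,x_dt)T$. The display gives $t^{-c}(ft^n)^N\in\mathfrak a^N$. By the Artin-Rees lemma, $\mathfrak a^N\cap t^{-c}T\inc t^{-c}\mathfrak a$ for large $N$, and so $(ft^n)^N\in\mathfrak a$. Now pass to $T/t^{-1}T=\G$.
\end{proof}

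\begin{lemma}\label{conn}
If $d=2$, then $\Proj\G$ is connected.
\end{lemma}

\begin{proof}
Write $J=(x,y)$ and consider the following subrings of $R[1/xy]$:
\[
B_1=\bigcup_{j\geq 0}\m^j/x^j,\qquad B_2=\bigcup_{j\geq 0}\m^j/y^j,\qquad B=\bigcup_{j\geq 0}\m^{2j}/(xy)^j.
\]
The affine charts $x'\neq0$ and $y'\neq0$ cover $\Proj\G$. Their rings are $B_1/\m B_1$ and $B_2/\m B_2$, and the ring of their intersection is $B/\m B$. We have
\[
B_1\cap B_2=R\qquad\text{and}\qquad \m^{c+1}B\inc\m B_1+\m B_2.
\]
The first holds because $x^j,y^j$ is a regular sequence for $j\geq 1$. The second holds because $\m^{2j+c+1}\inc J^{2j+1}\inc y^j\m^{j+1}+x^j\m^{j+1}$.

Let $e$ be an idempotent global function on $\Proj\G$. Idempotents lift uniquely modulo a nilpotent ideal. So $e$ is represented on the two charts by elements $s_i\in B_i$ that are idempotent modulo $\m^{c+1}B_i$, and uniqueness gives $s_1-s_2\in\m^{c+1}B$. After changing each $s_i$ by an element of $\m B_i$, we thus have $s_1=s_2\in B_1\cap B_2=R$. Hence $e$ comes from $\sk$, and is $0$ or $1$.
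\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $J$ be as in Setup \ref{S}. Remark \ref{basic}(1) gives $J\cap\m^2=J\m$, so we must show that $J\cap\m^3\inc J\m^2$.

By \cite[Chapter 0, 10.3.1]{EGA}, there is a Noetherian local ring $\tilde R$, faithfully flat over $R$, with maximal ideal $\m\tilde R$ and residue field $\bar\sk$. By flatness it is Cohen-Macaulay of dimension $d$, with associated graded ring $\G\otimes_\sk\bar\sk$, and $J\tilde R$ is a minimal reduction of $\m\tilde R$. As $J\m^2\tilde R\cap R=J\m^2$, we may assume that $\sk=\bar\sk$.

Let $V$ be the dual vector space of $\G_1$. For $s\in\m$ and $P\in V$, write $s(P)$ for the value of $P$ at $s'$. Let $X\inc V$ be the tangent cone, that is, the set of functionals that extend to $\sk$-algebra maps $\G\to\sk$. By the Nullstellensatz, an element of $\G_1$ that vanishes on $X$ is nilpotent, hence zero by hypothesis. Thus $X$ spans $V$.

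Let $w=\sum r_ix_i\in\m^3$. Then $r_i\in\m$ by Remark \ref{basic}(1), and $\sum r_i'x_i'=0$ in $\G$. Define a bilinear form on $V$ by
\[
b(P,Q)=\sum_{i=1}^d\bigl(r_i(P)x_i(Q)+r_i(Q)x_i(P)\bigr).
\]

\noindent\underline{Claim:} $b(P,Q)=0$ for all nonzero $P,Q\in X$.
\smallskip

If $d=1$, then $x_1$ is nonzero at $P$ and $Q$, so $r_1$ vanishes at both and the claim holds. Let $d\geq2$. For $U\in GL_d(R)$, replacing the column $(x_i)$ by $U(x_i)$ and the row $(r_i)$ by $(r_i)U^{-1}$ changes none of $J$, $w$ and $b$. Vanishing at $P$ and $Q$ imposes at most two linear conditions, so we may assume that $x_3,\ldots,x_d$ vanish at both points. Put $I=(x_3,\ldots,x_d)$. By Lemma \ref{cut}, $P$ and $Q$ define closed points of $E=\Proj\gr_\m(R/I)$. By Lemma \ref{conn}, applied to $R/I$, the scheme $E$ is connected.

On $E$ we have $r_1'x_1'+r_2'x_2'=0$, and $x_1',x_2'$ have no common zero. So $r_1'/x_2'$ and $-r_2'/x_1'$ glue to a regular function on $E$. As $E$ is projective and connected, this function takes the same value $a\in\sk$ at all closed points. Thus $r_1=ax_2$ and $r_2=-ax_1$ hold at both $P$ and $Q$, and
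\[
b(P,Q)=a\bigl(x_2(P)x_1(Q)-x_1(P)x_2(Q)\bigr)+a\bigl(x_2(Q)x_1(P)-x_1(Q)x_2(P)\bigr)=0.
\]
This proves the claim.

Since $X$ spans $V$, we get $b=0$. Given $j$, choose $P\in V$ with $x_i(P)=\delta_{ij}$ for all $i$. The identity $b(P,-)=0$ reads $r_j'=-\sum_ir_i(P)x_i'$. Hence $r_j\in J+\m^2$ for every $j$. By Remark \ref{basic}(1),
\[
w\in(J^2+J\m^2)\cap\m^3=(J^2\cap\m^3)+J\m^2=J\m^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{length}]
Combine Theorem \ref{main} with Proposition \ref{defect}.
\end{proof}

\begin{remark}
When $R$ contains a field of characteristic $p>0$, both lemmas and the claim can be replaced by a few lines, modelled on Huneke's use of Frobenius in proving \cite[Theorem 4.7]{Hu}. Take $\sk=\bar\sk$ and $w$ as above, and let $q>c$ be a power of $p$. With $J^{[q]}=(x_1^q,\ldots,x_d^q)$, Remark \ref{basic}(3) gives
\[
\textstyle\sum r_i^qx_i^q=w^q\in J^{[q]}\cap J^{3q-c}=J^{[q]}J^{2q-c}\inc J^{[q]}\m^{q+1}.
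\]
Since the $x_i^q$ form a regular sequence, $r_j^q\in J^{[q]}+\m^{q+1}$. So $(r_j')^q=\sum a_i^q(x_i')^q$ for some $a_i\in\sk$. The linear form $r_j'-\sum a_ix_i'$ is then nilpotent, hence zero, and again $r_j\in J+\m^2$.
\end{remark}

\section{The Imperfect Case: a Counterexample}\label{imperfect}

The proof of \cite[Lemma 4.8]{AH} shows that a linear relation on the parameters of a graded domain $G$ becomes a Koszul relation, with coefficients in $\bar\sk$, in the graded absolute integral closure of $G$. It then infers the same in $G\otimes_\sk\bar\sk$. However, the map from $G\otimes_\sk\bar\sk$ to that closure need not be injective. Theorem \ref{main} shows that three-standardness survives this gap when $\sk$ is perfect. We now show that it does not survive in general.

\begin{proposition}\label{counter}
For every prime $p$ and every $d\geq2$, there is a $d$-dimensional Cohen-Macaulay local ring of characteristic $p$, with infinite residue field, such that $\G$ is a domain and $\m$ is not three-standard. For $d=3$, moreover, $(\sharp)$ fails and $\lm(\m^4/J\m^3)$ depends on $J$.
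\end{proposition}

\begin{proof}
We first build a filtered ring $A$ carrying the required relation, and then adjoin roots to make the filtration $\m$-adic.

\smallskip\noindent\emph{The ring $A$.}
Let $\sk=\mathbb F_p(t_1,t_2,\ldots)$, with infinitely many indeterminates. Put $\beta_i=t_i^{1/p}$ and $L=\sk(\beta_1,\ldots,\beta_d)$. Write $x$ for variables $x_1,\ldots,x_d$, and set
\[
u_1=\beta_1x_1,\qquad u_i=\beta_1x_i+\beta_ix_1^2\quad(2\leq i\leq d),\qquad A=\sk[[x]][u_1,\ldots,u_d]\inc L[[x]].
\]
Since $u_i^p\in\sk[[x]]$, the $\sk[[x]]$-module $A$ is generated by $p^d$ elements. It has rank $[L:\sk]=p^d$, because $A[1/x_1]=L[[x]][1/x_1]$. Hence it is free.

Let $F_n=A\cap(x)^nL[[x]]$ and $\Gamma=\bigoplus F_n/F_{n+1}$. Then $\Gamma_0=\sk$ and $\sk[x]\inc\Gamma\inc L[x]$, so $\Gamma$ is finite over $\sk[x]$. Choose $f_1,\ldots,f_s\in A$, with $s\geq1$ and of orders $n_j\geq2$, whose leading forms $g_j$ together with $\Gamma_1$ generate the $\sk$-algebra $\Gamma$. Among the $t_i$ with $i>d$, choose distinct $c_1,\ldots,c_s$ that occur in no coefficient of any $g_j$. Thus $L=L_0(c_1,\ldots,c_s)$ is purely transcendental over a field $L_0$ with all $g_j\in L_0[x]$.

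\smallskip\noindent\emph{The ring $R$.}
Put
\[
R=A[z_1,\ldots,z_s]/(z_j^{n_j}-c_jf_j:1\leq j\leq s).
\]
It is free over $A$ on the monomials $z^e$ with $0\leq e_j<n_j$, hence finite and free over $\sk[[x]]$. The $\sk$-algebra $R/(x)$ is generated by the nilpotent elements $u_i$ and $z_j$. So $R$ is a Cohen-Macaulay local ring of dimension $d$ with residue field $\sk$.

The ideals $R_n=\bigoplus_eF_{n-|e|}z^e$ form a multiplicative filtration with $R_1=\m$, and its graded ring is $\Gamma[z]/(z_j^{n_j}-c_jg_j)$. This ring is generated in degree one, by $\Gamma_1$ and the $z_j$. Hence $R_n=\m^n+R_N$ for all $N\geq n$. The Artin-Rees lemma for the $\sk[[x]]$-modules $A\inc L[[x]]$ gives $R_N\inc\m^n$ for large $N$. Therefore $R_n=\m^n$, and
\[
\G=\Gamma[z]/(z_j^{n_j}-c_jg_j)\inc L(x)[z]/(z_j^{n_j}-c_jg_j).
\]
The ring on the right is a localization of $L_0(x)[c_1,\ldots,c_s,z]/(z_j^{n_j}-c_jg_j)\simeq L_0(x)[z]$. Thus $\G$ is a domain.

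\smallskip\noindent\emph{Failure of three-standardness.}
Since $\G$ is finite over $\sk[x]$, the ideal $J=(x)R$ is a minimal reduction of $\m$. The quadratic terms of $x_iu_j-x_ju_i$ cancel, so these elements lie in $F_3\inc\m^3$. On the other hand $u_1\notin J+\m^2$, because $u_1'=\beta_1x_1\notin\sum\sk x_i$. By Remark \ref{basic}(2),
\[
x_1u_2-x_2u_1\in(J\cap\m^3)\setminus J\m^2.
\]

\smallskip\noindent\emph{Failure of the length formula.}
Let $d=3$, and let $(y_1,y_2,y_3)$ be any minimal reduction of $\m$. By Remark \ref{basic}(1), a cycle in the term $K_2/\m^2K_2$ of the corresponding complex $(*)$ is a triple $(v_1,v_2,v_3)$ in $\G_1$ with $y_i'v_j=y_j'v_i$ for all $i,j$. The boundaries are the $\sk$-multiples of $(y_1',y_2',y_3')$. For $J=(x)R$, the cycle $(u_1',u_2',u_3')$ is not a boundary, so $H_J\neq0$.

Now choose $\epsilon\in\sk\setminus\{0\}$ such that $x_1+\epsilon z_1$ vanishes at none of the finitely many points of $\Proj\G/(x_2,x_3)$; this is possible because $x_1$ vanishes at none of them. Then $J_1=(x_1+\epsilon z_1,x_2,x_3)$ is a minimal reduction. Let $(v_1,v_2,v_3)$ be a cycle for $J_1$. We have $\G\inc\bigoplus_eL[x]z^e$ and $\G_1\inc\sum Lx_i\oplus\sum\sk z_j$. So $x_3v_2=x_2v_3$ forces $v_2=ax_2$ and $v_3=ax_3$ for some $a\in L$. Then $v_1=ax_1+a\epsilon z_1$, and the coefficient of $z_1$ shows that $a\in\sk$. Hence $H_{J_1}=0$. By Proposition \ref{defect}, $(\sharp)$ holds for $J_1$ and fails for $J$.
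\end{proof}

\end{document}
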